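\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\re}{Re}

\title{On recovering a L\'evy process from its maximum\\ over a single finite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let a L\'evy process be observed during one fixed interval $[0,t]$, either continuously or at Poisson inspection epochs. We ask how much of its law can be read off from the largest observed value. Our main result is that the joint distribution of this maximum and the last epoch at which it occurs determines the process. No moment or regularity conditions are needed. We exclude only processes that are a drift minus a subordinator, for which the claim can fail. This is a finite-horizon form of the conjecture of Vigon, Chaumont and Doney, whose solution by Kwa\'snicki uses an unbounded set of times. If all positive exponential moments are finite, much less is needed: the process is determined by its ruin, or bankruptcy, probabilities over the single horizon $t$ for large initial capital. For example, Brownian motion is the only L\'evy process whose maximum over $[0,1]$ is half-normal. A construction based on Lindley's recursion shows that an exponential moment of any fixed order does not suffice.
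\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification (MSC2020):} Primary 60G51, 60E10; Secondary 30D35, 60K25.

\section{Introduction}\label{intro}
Let $Y\equiv\{Y(s),\,s\ge0\}$ be a real-valued L\'evy process with running maximum $\bar Y$, and let $I_1<I_2<\dots$ be the epochs of an independent Poisson process of rate $\omega$, with $I_0:=0$. Put
\[
M_\omega(t):=\max\{Y(I_k):I_k\le t\},\qquad G_\omega(t):=\max\{I_k\le t:Y(I_k)=M_\omega(t)\}.
\]
Continuous observation is included as the case $\omega=\infty$:
\[
M_\infty(t):=\bar Y(t),\qquad G_\infty(t):=\sup\{s\le t:Y(s)\vee Y(s-)=\bar Y(t)\}.
\]
Let $T_\beta$ be an independent $\exp(\beta)$ time. Boxma, Kella and Mandjes \cite{bkm}, extending \cite{bm}, proved that
\begin{equation}\label{decomp}
(M_\infty,G_\infty)(T_\beta)\sim(M_\infty,G_\infty)(T_{\beta+\omega})+(M_\omega,G_\omega)(T_\beta),
\end{equation}
where `$\sim$' means equality in law and the two summands are independent. In insurance terms, $\Pb(M_\infty(t)>u)$ is the probability of ruin before $t$ with initial capital $u$, and $\Pb(M_\omega(t)>u)$ is the probability of bankruptcy. A theme raised at the end of \cite{bkm} is the information that is lost under Poisson inspection. Here we study information about the model itself: can two different L\'evy processes produce the same maximum?

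\smallskip

For continuous observation and an exponential horizon this is a well-known problem. The law of $(M_\infty,G_\infty)(T_\beta)$ is the upward space-time Wiener-Hopf factor. Vigon \cite{vigon} and Chaumont and Doney \cite{cd} conjectured that this factor determines the process, provided the process can become positive. Many cases were settled in \cite{cd}, and Kwa\'snicki \cite{kw} proved the conjecture. His theorem takes as data the laws of $Y(n)^+$ for all integers $n$, or the laws of $\bar Y(t)$ for all $t$.

An older line of work concerns a single marginal. Rossberg \cite{ross}, answering a question of Kolmogorov, showed that an infinitely divisible distribution function which is normal on a half-line is normal. Ibragimov \cite{ibr} extended this to infinitely divisible laws with a nonvanishing, superexponentially light tail on that half-line; see \cite{ou} for a survey.

In both settings the data are explicit functions of the characteristic exponent. A ruin probability over a fixed horizon is different: it is an inverse Laplace transform of a Wiener-Hopf factor, evaluated at one point, and it depends on the exponent in a nonlinear and nonlocal way. This leads to the following questions.
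\begin{enumerate}
\item Does the maximum, together with its epoch, determine $Y$ if only one finite horizon is available?
\item Can the epoch be dispensed with?
\item Do the answers change under Poisson inspection?
\end{enumerate}
There is one evident obstruction. Call $Y$ {\em exceptional} if $Y(s)=cs-J(s)$ with $c\ge0$ and $J$ a subordinator. A jump of $J$ larger than $ct$ keeps $Y$ negative until time $t$, so its size cannot be seen in the maximum. Our first result shows that there are no other obstructions.

\begin{Theorem}\label{Thm1}
Fix $t>0$ and $\omega\in(0,\infty]$. Let $Y_1,Y_2$ be L\'evy processes, with $Y_1$ not exceptional. If $(M_\omega(t),G_\omega(t))$ has the same law for $Y_1$ and $Y_2$, then $Y_1\sim Y_2$.
\end{Theorem}

The upward factor determines the law of $(M_\infty(t),G_\infty(t))$ for every $t$. For non-exceptional L\'evy processes, Theorem~\ref{Thm1} therefore strengthens the conjecture proved in \cite{kw}: one horizon suffices, however short it is. Question 2 is answered by the next two results.

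\begin{Theorem}\label{Thm2}
Fix $t>0$, $\omega\in(0,\infty]$ and $u_0\ge0$. Let $Y_1$ be a non-exceptional L\'evy process with $\E\,\e^{xY_1(1)}<\infty$ for all $x>0$, and let $Y_2$ be any L\'evy process. If $\Pb(M_\omega(t)>u)$ is the same for $Y_1$ and $Y_2$ for all $u\ge u_0$, then $Y_1\sim Y_2$.
\end{Theorem}

\begin{Theorem}\label{Thm3}
Fix $t>0$, $\omega\in(0,\infty]$ and $\gamma\ge0$. There is an infinite-dimensional family of compound Poisson processes with two-sided jumps and $\E\,\e^{\gamma|Y(1)|}<\infty$, all of which have the same law of $M_\omega(t)$.
\end{Theorem}

Theorem~\ref{Thm2} is the analogue of the Rossberg--Ibragimov theorem for maxima. The downward jumps are unrestricted, and yet their whole L\'evy measure is encoded in the far right tail of the maximum. The theorem covers every spectrally negative process of unbounded variation. For such a process $\bar Y(T_\beta)$ is exponentially distributed and reveals only one number, so a fixed horizon is far more informative than an exponential one. As to Question 3, all three theorems hold at every inspection rate.

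\smallskip

The paper proceeds as follows. In Section~\ref{sec:fixed} we turn \eqref{decomp} into a formula for a fixed horizon. Theorem~\ref{Thm2} is proved in Section~\ref{sec:unb} for unbounded upward jumps, and in Section~\ref{sec:bdd} in the remaining cases. Section~\ref{sec:two} contains the proof of Theorem~\ref{Thm1}, and Section~\ref{sec:lindley} that of Theorem~\ref{Thm3}. Section~\ref{sec:concl} lists some open problems.

\smallskip

We write $\psi(z):=\log\E\,\e^{zY(1)}$ for $z\in\ii\R$, and for $\re z\ge0$ if all positive exponential moments are finite. Objects attached to $Y_i$ carry the index $i$, and
\[
\delta:=\psi_1-\psi_2,\qquad \jz:=2+|z|.
\]
Since $\delta(0)=0$, it always suffices to show that $\delta$ is constant. The parameters $t$ and $\omega$ are fixed, and for $\omega=\infty$ we read $1/\omega$ and $\e^{-\omega s}$ as $0$. Constants $C$ may change from line to line.

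\section{From an exponential to a fixed horizon}\label{sec:fixed}
In this section we show that $F(z):=\E\,\e^{zM_\omega(t)}$ equals an explicit main term up to a polynomial error. We then compare the main terms of two processes.

For $\re z\ge0$ and $\re q>0$ define
\[
h(s,z):=1-\E\,\e^{z\min(Y(s),0)},\qquad
L(q,z):=\int_0^\infty \e^{-qs}(1-\e^{-\omega s})\,h(s,z)\,\frac{\dd s}{s},
\]
and write $L_\infty$ for $L$ with $\omega=\infty$. Every L\'evy process satisfies $\E\min(1,|Y(s)|)\le C\sqrt s$, so $|h(s,z)|\le\min(2,C\jz\sqrt s)$. Hence
\begin{equation}\label{Lbound}
|L(q,z)|\le C\jz(\re q)^{-1/2},\qquad \int_0^\infty\e^{-s}|h(s,z)|\,\frac{\dd s}{s}\le C+4\log\jz .
\end{equation}
For $\re w>0$ and $\re\psi(z)>0$ put
\[
\chi(w):=tw-\log(1+w/\omega),\qquad \Theta(z):=\chi(\psi(z))+L(\psi(z),z).
\]
Note that $M_\omega(t)$ has all exponential moments iff $Y(1)$ has all positive exponential moments. One direction is Doob's inequality. For the other, use $M_\infty(t)\ge Y(t)$, or $M_\omega(t)\ge Y(I_1)$ on $\{I_1\le t\}$.

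\begin{Proposition}\label{prop:fixed}
Suppose that $\E\,\e^{xY(1)}<\infty$ for all $x>0$. Then, for $\re z\ge0$,
\begin{align}
|F(z)|&\le C\jz^4\,\e^{t(\re\psi(z))^+},\label{F1}\\
|F(z)-\e^{\Theta(z)}|&\le C\jz^4\qquad\mbox{if }\re\psi(z)\ge1.\label{F2}
\end{align}
\end{Proposition}
{\it Proof.}
For $z\in\ii\R$ and $q>0$, the Wiener-Hopf factorization \cite[Section 45]{sato} gives
\begin{equation}\label{WH}
\E\,\e^{z\bar Y(T_q)}=\frac{q}{q-\psi(z)}\,\e^{L_\infty(q,z)}.
\end{equation}
For finite $\omega$ we have $L(q,z)=L_\infty(q,z)-L_\infty(q+\omega,z)$. By \eqref{decomp}, the Laplace transform of $F$ with respect to the horizon is therefore
\[
\frac{q+\omega-\psi(z)}{(q+\omega)(q-\psi(z))}\,\e^{L(q,z)}.
\]
The first factor is the Laplace transform of $k(\cdot,\psi(z))$, where
\[
k(s,w):=\e^{-\omega s}+\omega\int_0^s\e^{-\omega(s-r)+rw}\,\dd r=\frac{\omega\,\e^{sw}+w\,\e^{-\omega s}}{\omega+w}.
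\]
For $\omega=\infty$ we take $k(s,w):=\e^{sw}$. The second factor is the Laplace transform of the convolution exponential $g_z$ of the measure $(1-\e^{-\omega s})h(s,z)\,\dd s/s$. By \eqref{Lbound}, $\int\e^{-s}|g_z|(\dd s)\le C\jz^4$. Inverting, and using continuity in the horizon,
\[
F(z)=\int_{[0,t]}k(t-s,\psi(z))\,g_z(\dd s).
\]
Both sides are holomorphic for $\re z>0$ and continuous up to $\ii\R$, so the identity holds for $\re z\ge0$. Now \eqref{F1} follows from $|k(s,w)|\le\e^{s(\re w)^+}$. If $\re w\ge1$, then $k(s,w)$ differs from $\e^{sw}/(1+w/\omega)$ by at most $1$. Make this replacement, and then extend the integral to $[0,\infty)$. Each step costs at most $C\jz^4$, and the result is $\e^{\Theta(z)}$.
\hfill$\Box$

\medskip

From here to the end of Section~\ref{sec:bdd} we work under the assumptions of Theorem~\ref{Thm2}. Then $Y_2$ has all positive exponential moments too, and
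\begin{equation}\label{Fdiff}
|F_1(z)-F_2(z)|\le2\,\e^{u_0\re z},\qquad\re z\ge0.
\end{equation}
Since $Y_1$ has upward jumps or unbounded variation, $\psi_1(x)/x\to\infty$ as $x\to\infty$.

\begin{Corollary}\label{cor:comp}
{\rm(i)} There is a constant $K$ with the following property. Let $\{i,j\}=\{1,2\}$, $\re z\ge0$, $|\arg\psi_i(z)|\le\pi/4$ and $w:=|\psi_i(z)|\ge K\jz^4$. Then $\re\psi_j(z)\ge w/2$ and
\[
{\rm dist}\big(\chi(\psi_1(z))-\chi(\psi_2(z)),\,2\pi\ii\,\mathbb Z\big)\le Cw^{-1/4}.
\]
{\rm(ii)} As $x\to\infty$ along the real axis, $\psi_2(x)/\psi_1(x)\to1$ and
\begin{equation}\label{real}
\Theta_1(x)-\Theta_2(x)=O(\e^{-t\psi_1(x)/2}).
\end{equation}
\end{Corollary}
{\it Proof.}
(i) By \eqref{Lbound}, $L_i(\psi_i(z),z)=O(w^{-1/4})$, so $|\e^{\Theta_i(z)}|\ge\e^{0.7tw}$ if $K$ is large. By \eqref{F2} and \eqref{Fdiff}, $|F_j(z)|\ge\e^{0.7tw}/2$, and \eqref{F1} forces $\re\psi_j(z)\ge w/2$. Thus \eqref{F2} applies to both processes, and $\e^{\Theta_j-\Theta_i}=1+O(\e^{-tw/2})$. Finally, $L_j(\psi_j(z),z)=O(w^{-1/4})$ as well.

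(ii) For real $q\ge1$ we have $0\le L_i(q,x)\le C+4\log\langle x\rangle$. Hence $\e^{\Theta_1(x)}\ge\e^{0.7t\psi_1(x)}$ for large $x$, which outgrows every exponential. As in (i), we get $\psi_2(x)\ge\psi_1(x)/2$ and \eqref{real}. It follows that $\chi(\psi_1)-\chi(\psi_2)=O(\log x)$, so $\psi_2/\psi_1\to1$.
\hfill$\Box$

\section{The maximum alone: unbounded upward jumps}\label{sec:unb}
In this section we prove Theorem~\ref{Thm2} when the upward jumps of $Y_1$ are unbounded, so that $x^{-1}\log\psi_1(x)\to\infty$. Put
\[
f_i(z):=\psi_i(z+1),\qquad f:=f_1-f_2 .
\]
These functions and their derivatives are holomorphic for $\re z>-1$ and polynomially bounded for $|\re z|\le1/2$.

Corollary~\ref{cor:comp}(i) controls $f'$ at points where $f_1$ or $f_2$ is large and positive, but says nothing elsewhere. We therefore run a planar Brownian motion until it finds such a point. As long as it has not done so, the argument of a large value $f_i$ cannot wind, and by conformal invariance $\log|f_i|$ cannot grow either. It will follow that $f'$ and $(f')^4f_1$ are both negligible compared to $f_1$, which is impossible unless $f'\equiv0$.

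Several tools are borrowed from value distribution theory. The cosine means are those of Carleman and Nevanlinna, and Lemma~\ref{lem:peaks} is a variant of P\'olya peaks; see \cite{go} for background. For the use of Brownian motion see \cite{carne}, and for comparisons between the growth of $f$ and $f'$ see \cite{hm}.

\subsection{Means over semicircles}
Let $\mu_s$ be the law of $\e^{s+\ii\phi}$, where $\phi$ has density $\frac12\cos\phi$ on $(-\pi/2,\pi/2)$.

\begin{Lemma}\label{lem:means}
Let $v$ be subharmonic on $\{\re z>-1\}$ with $v\le0$ on $\ii\R$. Then
\begin{enumerate}
\item[\rm(a)] $\e^{-s}\int v\,\dd\mu_s$ is nondecreasing in $s$.
\end{enumerate}
If moreover $v\ge0$, then for $0<\varepsilon\le1$ and $K>0$,
\begin{enumerate}
\item[\rm(b)] $v(z)\le C\varepsilon^{-2}\int v\,\dd\mu_{s+\varepsilon}$ for $\re z\ge0$, $|z|\le\e^s$;
\item[\rm(c)] $\int\sup_{0\le a\le K\varepsilon}v(\e^{-a}z)\,\mu_s(\dd z)\le(K+1)\int v\,\dd\mu_{s+\varepsilon}$.
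\end{enumerate}
\end{Lemma}
{\it Proof.}
In the coordinates $\log z=s+\ii\phi$ a half-disc is a half-strip, and Brownian motion has independent components. Let $Q_u$ be the semigroup of linear Brownian motion killed at $\pm\pi/2$, and let $p_a(u)=a(2\pi u^3)^{-1/2}\e^{-a^2/(2u)}$ be the density of the passage time over a distance $a$. Subharmonicity gives
\begin{equation}\label{submean}
v(\e^{s-a+\ii\phi})\le\int_0^\infty p_a(u)\,Q_u[v(\e^{s+\ii\cdot})](\phi)\,\dd u.
\end{equation}
Since $Q_u$ is symmetric, $Q_u\cos=\e^{-u/2}\cos$ and $\int p_a(u)\e^{-u/2}\dd u=\e^{-a}$, we obtain (a). For (c), apply \eqref{submean} at $s+\varepsilon$ and note that $p_a\le(K+1)p_\varepsilon$ for $\varepsilon\le a\le(K+1)\varepsilon$. For (b), the Poisson kernel of the half-disc of radius $\e^{s+\varepsilon}$ is, on the arc, the difference of the disc kernels at two mirror points. It is therefore at most $C\varepsilon^{-2}\cos\phi$ when $|z|\le\e^s$.
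\hfill$\Box$

\medskip

Let $g$ be holomorphic for $\re z>-1$ and polynomially bounded on $\ii\R$, and put
\[
m(s,g):=\int\log^+|g|\,\dd\mu_s.
\]
For a large integer $A$, Lemma~\ref{lem:means} applies to $\log|g/(z+2)^A|$ and to its positive part, and the factor $(z+2)^A$ changes the means by $O(s)$. In particular, (a) gives
\begin{equation}\label{FMT}
m(s,1/g)\le m(s,g)+O(\e^s)\qquad\mbox{if }g\not\equiv0.
\end{equation}
Define $v:=\sum_i\log^+|f_i/(z+2)^A|$ and
\[
J(s):=\int v\,\dd\mu_s=m(s,f_1)+m(s,f_2)+O(s).
\]
Because $x^{-1}\log\psi_1(x)\to\infty$, part (b) shows that $\e^{-s}J(s)\to\infty$.

\begin{Lemma}\label{lem:peaks}
There are $s_n\to\infty$ and $\varepsilon_n\in(0,1]$ such that, with $J_n:=J(s_n)$, we have $\log(1/\varepsilon_n)=o(J_n)$, and
\[
\bar J(k):=\limsup_{n\to\infty}J(s_n+k\varepsilon_n)/J_n
\]
is finite for all $k\in\R$ and at most $\e^k$ for $k\le0$.
\end{Lemma}
{\it Proof.}
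If $J(s+1)/J(s)$ stays bounded as $s\to\infty$, take $s_n=n$ and $\varepsilon_n=1$, and use Lemma~\ref{lem:means}(a). Otherwise, for $n\ge2$ choose $a_n\ge n$ with $J(a_n+1)>4^nJ(a_n)\ge1$. Let $s_n$ maximize $J(s)(a_n+2-s)^n$ over $[a_n-2,a_n+2]$. Comparison with $s=a_n+1$ shows that $a_n<s_n<a_n+2$. With $\varepsilon_n:=(a_n+2-s_n)/n$ we get
\[
J(s_n+k\varepsilon_n)\le(1-k/n)^{-n}J_n,\qquad|k|<n.
\]
Also $J_n(n\varepsilon_n)^n\ge1$, so $\log(1/\varepsilon_n)\le\log n+\log J_n=o(J_n)$.
\hfill$\Box$

\subsection{A stopped Brownian motion}
Fix $k_-<k_0<k_+$. For large $n$ put $P:=\e^{5s_n}$ and
\[
\mathcal A:=\{z:\re z>0,\ s_n+k_-\varepsilon_n<\log|z|<s_n+k_+\varepsilon_n\}.
\]
Let $B$ be a planar Brownian motion with initial law $\mu_{s_n+k_0\varepsilon_n}$. The coordinates used in Lemma~\ref{lem:means} show two things. First, the exit law of $B$ from $\mathcal A$, restricted to either arc, is dominated by $\mu_{s_n+k_\pm\varepsilon_n}$. Second, given $B_0$, the probability of leaving through the outer arc is at most $(k_0-k_-)/(k_+-k_-)$.

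Let $\sigma$ be the first time at which $B$ leaves $\mathcal A$ or one of $f_1(B),f_2(B)$ lies in the ray $[P,\infty)$. Put $Z:=B_\sigma$, and let $E$ be the event that one of $f_1(Z),f_2(Z)$ lies in this ray.

\begin{Lemma}\label{lem:BM}
As $n\to\infty$,
\begin{equation}\label{frozen}
\limsup\frac1{J_n}\sum_i\E\big[\log^+|f_i(Z)|;E^c\big]\le\theta:=\bar J(k_-)+\frac{k_0-k_-}{k_+-k_-}\,\bar J(k_0).
\end{equation}
Moreover, there is a random variable $R\ge1$ with $\E\log R=o(J_n)$ such that
\begin{align}
&|f_i'(Z)|\le R\,(1+|f_i(Z)|),\qquad i=1,2,\label{der1}\\
&|f'(Z)|\le R\quad\mbox{and}\quad|f'(Z)^4f_1(Z)|\le R^4(1+|f(Z)|)^5\qquad\mbox{on }E.\label{der2}
\end{align}
\end{Lemma}
{\it Proof.}
{\em Step 1: the bound \eqref{frozen}.} Almost surely $B$ avoids the discrete set $\{f_i=P\}$. Up to time $\sigma$, the process $\log(P-f_i(B))$ is a conformal local martingale whose imaginary part stays in $[-\pi,\pi]$. Its real and imaginary parts have the same quadratic variation. Hence the increment $X$ of the real part over $[0,\sigma]$ satisfies $\E X^2\le4\pi^2$, and
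\[
\log^+|f_i(Z)|\le\log^+|f_i(B_0)|+|X|+2\log(2P).
\]
On $E^c$ the point $Z$ lies on $\partial\mathcal A$. By the last display, the outer arc contributes at most the second term of $\theta$. The inner arc contributes at most the first term. On the imaginary axis, $\log^+|f_i(Z)|=O(s_n)=o(J_n)$.

{\em Step 2: the distance from $Z$ to the points where $f_i=P$.} Let
\[
\mathcal D:=\{z:\re z>-1/2,\ \log|z|<s_n+(k_++1)\varepsilon_n\},\qquad N:=2+\max_i\sup_{\mathcal D}\log^+|f_i-P|.
\]
By Lemmas~\ref{lem:means}(b) and \ref{lem:peaks}, $N\le CJ_n/\varepsilon_n^2$, so $\log N=o(J_n)$. Let $\mathcal Z$ be the set of zeros of $(f_1-P)(f_2-P)$ within distance $\varepsilon_n/8$ of $\mathcal A$. These zeros have distance at least $\varepsilon_n/4$ from $\partial\mathcal D$.

The domain $\mathcal D$ is convex and contains a disc whose radius is comparable to its diameter. So any $a\in\mathcal Z$ is joined to $0$ by a Harnack chain of length $O(\log(\e^{s_n}/\varepsilon_n))$, and the Green function of $\mathcal D$ satisfies $\mathcal G(0,a)\ge(\varepsilon_n\e^{-s_n})^C$. By Jensen's formula, the sum of $\mathcal G(0,a)$ over the zeros of $f_i-P$ is at most $N-\log|f_i(0)-P|\le N$. Therefore $\log(1+\#\mathcal Z)=o(J_n)$.

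Before time $\sigma$, the path of $B$ cannot disconnect a point $a\in\mathcal Z$ from infinity. Indeed, let $f_i(a)=P$ and let $a$ lie in a bounded component $O$ of the complement of the path. Then $f_i(O)$ is a bounded open set containing $P$, so its boundary meets $[P,\infty)$. This boundary lies in the image of the path, contrary to the definition of $\sigma$.

While crossing a dyadic annulus around $a$, Brownian motion disconnects $a$ with a fixed positive probability. So there is an absolute $p\in(0,1)$ with $\Pb(|Z-a|\le r|B_0-a|\mid B_0)\le Cr^{2p}$ for $r>0$. Consequently
\[
\E|Z-a|^{-p}\le C\,\E|B_0-a|^{-p}\le C.
\]
Put $d:=\min(\varepsilon_n/8,{\rm dist}(Z,\mathcal Z))$. Then $\E\,d^{-p}\le(8/\varepsilon_n)^p+C\,\#\mathcal Z$, and Jensen's inequality gives $\E\log(1/d)=o(J_n)$. We take $R:=C_0PN/d$, with $C_0$ a large constant.

{\em Step 3: the derivatives.} Let $g:=f_i-P$. The function $N-\log|g|$ is positive and harmonic on the disc of radius $d$ around $Z$. Harnack's gradient bound gives
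\begin{equation}\label{harnack}
|g'|\le\frac4d\,|g|\,(N-\log|g|)\le\frac{4N}d\max(1,|g|)\qquad\mbox{for }|z-Z|\le d/2.
\end{equation}
This proves \eqref{der1}.

On $E$, choose $i$ with $w:=f_i(Z)\ge P$, let $j$ be the other index, and put $\rho:=d/(100N)$. By \eqref{harnack}, the maximum $y$ of $|f_i-w|$ on the disc $|z-Z|\le\rho$ satisfies $y\le(w+y)/25$, so $y\le w/24$. By the choice of $P$, Corollary~\ref{cor:comp}(i) applies throughout this disc. Hence $\re f_j\ge w/3$ there, and by connectedness $\chi(f_i)-\chi(f_j)$ stays within $Cw^{-1/4}$ of one constant. Cauchy's estimate at $Z$ yields $|f_i'|\le w/\rho$ and
\[
\big|\chi'(f_j)(f_i'-f_j')+(\chi'(f_i)-\chi'(f_j))f_i'\big|\le Cw^{-1/4}/\rho.
\]
Since $\chi'(\zeta)=t-1/(\zeta+\omega)$, we have $|\chi'(f_j)|\ge t/2$ and $|\chi'(f_i)-\chi'(f_j)|\le C\min(1/w,|f|/w^2)$. Thus
\[
|f'(Z)|\le C\rho^{-1}\big(w^{-1/4}+\min(1,|f(Z)|/w)\big).
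\]
The right hand side is at most $R$, and also at most $Rw^{-1/4}(1+|f(Z)|)$. Together with $|f_1(Z)|\le w+|f(Z)|$, this gives \eqref{der2}.
\hfill$\Box$

\medskip

{\it Proof of Theorem~\ref{Thm2} for unbounded upward jumps.}
Write
\[
\bar m(k,g):=\limsup_{n\to\infty}m(s_n+k\varepsilon_n,g)/J_n,
\]
and call $g$ {\em negligible} if $\bar m(k,g)=0$ for all $k$. By subharmonicity,
\[
m(s_n+k_0\varepsilon_n,g)\le\E\log^+|g(Z)|.
\]
For fixed $k_0$, the number $\theta$ can be made arbitrarily small, by choosing first $k_-$ and then $k_+$.

Take $g=f'$, and use \eqref{der2} on $E$ and \eqref{der1} on $E^c$. By \eqref{frozen}, $\bar m(k_0,f')\le\theta$. So $f'$ is negligible.

Next, integrate $f'$ along radial segments and use Lemma~\ref{lem:means}(c):
\[
m(s,f)\le m(s-K\varepsilon,f)+(K+1)\,m(s+\varepsilon,f')+O(s).
\]
This gives $\bar m(k,f)\le\bar m(k-K,f)\le\bar J(k-K)$ for every $K>0$. So $f$ is negligible. Continuing $B$ from $\sigma$ until it leaves $\mathcal A$, we conclude that
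\[
\E\log^+|f(Z)|\le m(s_n+k_-\varepsilon_n,f)+m(s_n+k_+\varepsilon_n,f)+O(s_n)=o(J_n).
\]
Now Lemma~\ref{lem:BM} gives $\bar m(k_0,(f')^4f_1)\le5\theta$. So $(f')^4f_1$ is negligible.

Suppose that $f'\not\equiv0$. By \eqref{FMT},
\[
m(s_n,f_1)\le m(s_n,(f')^4f_1)+4m(s_n,f')+O(\e^{s_n})=o(J_n).
\]
The same then holds for $f_2=f_1-f$, so that $J_n=o(J_n)$. This contradiction shows that $\delta$ is constant.
\hfill$\Box$

\section{The maximum alone: the remaining cases}\label{sec:bdd}
In this section the upward jumps of $Y_1$ have a finite least upper bound $b\ge0$, with $b=0$ if there are none. Then $x^{-1}\log\psi_1(x)\to b$. By Corollary~\ref{cor:comp}(ii), $Y_2$ has the same $b$, and so $|\delta(z)|\le C\jz^2\e^{b\re z}$. Put
\[
a:=\limsup_{x\to\infty}x^{-1}\log|\delta(x)|.
\]
By the Phragm\'en--Lindel\"of theorem \cite[Section 6.2]{boas}, either $\delta\equiv0$, or $a$ is finite and
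\begin{equation}\label{PL}
|\delta(z)|\le C\jz^2\e^{a\re z},\qquad\re z\ge0.
\end{equation}
We complete the proof of Theorem~\ref{Thm2} by showing that $a=-\infty$.

\subsection{Bounded upward jumps}
Let $b>0$ and suppose that $a$ is finite. For real arguments $0\le h\le1$, so $|\partial_qL(q,x)|\le1/q$. Also $\chi'(q)\to t$. Hence \eqref{real} gives
\begin{equation}\label{contr}
|\delta(x)|\le C\,|L_1(q,x)-L_2(q,x)|+C\e^{-tq/2},\qquad q=\psi_1(x).
\end{equation}
With \eqref{Lbound} this already shows $a\le-b/2<0$.

The function $\delta$ is the transform of a distribution which, away from the origin, is the difference of the two L\'evy measures. By \eqref{PL} and the Paley--Wiener--Schwartz theorem, this distribution is supported in $(-\infty,a]$. It is therefore a finite signed measure $\nu$ on that half-line. From
\[
\e^{s\psi_1}-\e^{s\psi_2}=\delta\int_0^s\e^{r\psi_1+(s-r)\psi_2}\,\dd r
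\]
we obtain, with $Y_1$ and $Y_2$ independent,
\[
h_2(s,x)-h_1(s,x)=\int_0^s\!\int\E\min\big(1,\e^{x(y+Y_1(r)+Y_2(s-r))}\big)\,\nu(\dd y)\,\dd r.
\]
Fix $\lambda\in(0,1)$. We have $\min(1,\e^{xy})\le\e^{\lambda xy}$ for all real $y$, and $\psi_i(\lambda x)\le q/2$ for large $x$. So $|h_1-h_2|\le Cs\,\e^{\lambda ax+sq/2}$, and
\[
|L_1(q,x)-L_2(q,x)|\le C\e^{\lambda ax}/q.
\]
Now \eqref{contr} gives $a\le\lambda a-b$, which is false for $\lambda$ close to $1$.
\hfill$\Box$

\subsection{No upward jumps}\label{sec:SN}
Let $b=0$, and let $\Phi$ be the right inverse of $\psi$. As $\bar Y(T_q)$ is $\exp(\Phi(q))$ distributed, \eqref{WH} and analytic continuation give
\[
\e^{L_\infty(q,x)}=\frac{(q-\psi(x))\,\Phi(q)}{q\,(\Phi(q)-x)}.
\]
Evaluating this at $q=\psi(x)$ and at $q=\psi(x)+\omega$, we find
\begin{equation}\label{SN}
\e^{\Theta(x)}=\e^{t\psi(x)}\,\frac{x\psi'(x)}{\psi(x)}\left(1-\frac{x}{\Phi(\psi(x)+\omega)}\right),
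\end{equation}
where the last factor is absent if $\omega=\infty$. Because $\psi_1(x)/x\to\infty$, it suffices to show that $\delta(x)=O(\e^{-\epsilon\psi_1(x)})$ for some $\epsilon>0$.

Let $\omega=\infty$. By \eqref{F2} and \eqref{Fdiff}, $\e^{\Theta_1(x)}-\e^{\Theta_2(x)}=O(\e^{(u_0+1)x})$. Dividing by $x$ and integrating,
\[
\int_{\psi_2(x)}^{\psi_1(x)}\frac{\e^{tq}}q\,\dd q=O(\e^{(u_0+1)x}).
\]
Hence $\delta(x)=O(\e^{-t\psi_1(x)/2})$, as required.

Let $\omega<\infty$. Take $q=\psi_1(x)$ as the variable, and put
\[
\eta(q):=\psi_2(x)-q=-\delta(x),\qquad\xi(q):=\eta(q+\omega)-\eta(q).
\]
Since $0\le L(q,x)\le\omega/q$, we get $\eta(q)=O(1/q)$ from \eqref{real}. The function
\[
j(y):=1-\frac{x}{\Phi_2(q+\eta(q)+y)},\qquad y\ge0,
\]
is increasing and concave with $j(0)=0$, so $0\le j'(y)/j(y)\le1/y$. Using $\Phi_1(p)=\Phi_2(p+\eta(p))$, we can write \eqref{real} and \eqref{SN} as
\[
t\eta+\log(1+\eta')-\log(1+\eta/q)=\log j(\omega+\xi)-\log j(\omega)+O(\e^{-tq/2}).
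\]
The difference of logarithms on the right is at most $|\xi|/(\omega-|\xi|)$ in modulus. It follows first that $\eta'=O(1/q)$, and then that
\begin{equation}\label{delay}
|\eta'+t\eta|\le\frac{|\xi|}\omega+\frac Cq\big(|\eta|+|\eta'|+|\xi|\big)+C\e^{-tq/2}.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(Q,\infty)$, and put $\mathcal E(Q):=\|\eta'\|^2+t^2\|\eta\|^2<\infty$. Then
\[
\|\eta'+t\eta\|^2=\mathcal E(Q)-t\eta(Q)^2.
\]
Moreover $\|\xi\|\le\omega\|\eta'\|$ and $\|\xi\|\le2\|\eta\|$, so that
\[
\|\xi\|^2/\omega^2\le(1+t^2\omega^2/4)^{-1}\,\mathcal E(Q).
\]
Thus \eqref{delay} yields a constant $\lambda<1$ such that, for large $Q$,
\[
\mathcal E(Q)-t\eta(Q)^2\le\lambda\,\mathcal E(Q)+C\e^{-tQ}.
\]
As $t^2\eta(Q)^2\le-\mathcal E'(Q)$, we get $\mathcal E'\le-t(1-\lambda)\mathcal E+C\e^{-tQ}$. So $\mathcal E$ decays exponentially, and so does $t\eta^2\le\mathcal E$. This completes the proof of Theorem~\ref{Thm2}.
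\hfill$\Box$

\section{The maximum and its epoch}\label{sec:two}
In this section we prove Theorem~\ref{Thm1}. If $Y_1$ has no upward jumps, Theorem~\ref{Thm2} applies, so we assume that it has upward jumps. In general the exponents now exist only on $\ii\R$. Following the idea of \cite{kw}, we show that a nonconstant $\delta$ would provide a continuation of $\psi_1$ to the right half-plane, and that this continuation cannot have singularities. In \cite{kw} singularities are excluded by taking arbitrarily high convolution powers, that is, arbitrarily late times. We use two-sided information on the ladder process before time $t$ instead.

Let $\HH$ be the algebra of polynomially bounded continuous functions on $\{\re z\ge0\}$ that are holomorphic in the interior. We identify them with their restrictions to $\ii\R$. By the Paley--Wiener--Schwartz theorem, a polynomially bounded continuous function on $\ii\R$ is in $\HH$ iff it is the transform of a distribution supported in $(-\infty,0]$. Hence $\HH$ is closed under pointwise limits on $\ii\R$ that are dominated by a polynomial. Since $Y_1$ has upward jumps,
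\begin{equation}\label{notH}
\psi_1\notin\HH.
\end{equation}

\subsection{Ladder quantities}
For $\omega=\infty$, let $\kappa$ and $\hat\kappa$ be the Laplace exponents of the weak ascending and strict descending ladder processes; see \cite[Ch.\ VI]{bertoin} and \cite[Ch.\ 6]{kyprianou}. The distinction between weak and strict matters only in the compound Poisson case. For $\omega<\infty$, let $(\tau,H)$ and $(\hat\tau,-\hat H)$ be the time and position of the first inspection after time zero with $Y\ge0$ and $Y<0$, respectively, and put
\[
\kappa(q,z):=1-\E[\e^{-q\tau-zH};\tau<\infty],\qquad
\hat\kappa(q,z):=\omega\big(1-\E[\e^{-q\hat\tau-z\hat H};\hat\tau<\infty]\big).
\]
With a suitable normalization in the first case, the Wiener-Hopf factorization reads
\begin{equation}\label{WH2}
\frac1{\kappa(q,-z)}=\hat\kappa(q,z)\left(\frac1{q-\psi(z)}+\frac1\omega\right),\qquad q>0,\ z\in\ii\R.
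\end{equation}
For finite $\omega$ this is the random walk factorization \cite[Section XVIII.3]{feller} of $1-\omega/(q+\omega-\psi(z))$. In both cases
\[
\hat\kappa(q,z)=d_0+d_1q+d_2z+\int(1-\e^{-qr-zy})\,\Pi(\dd r,\dd y)
\]
with $d_0,d_1,d_2\ge0$ and $\int\min(1,r+y)\,\dd\Pi<\infty$. For finite $\omega$ we have $d_1=d_2=0$ and
\begin{equation}\label{Pibound}
\Pi(\dd r,\dd y)\le\omega^2\,\dd r\,\Pb(-Y(r)\in\dd y).
\end{equation}

Let $U(\dd s,\dd x)$ be the ascending renewal measure, whose Laplace transform is $1/\kappa$. Let $n(s)$ be the tail of the L\'evy measure of the ascending ladder time, including the killing rate. For finite $\omega$ this is $\Pb(\tau>s)$. Then
\begin{equation}\label{joint}
\Pb(G_\omega(t)\in\dd s,\,M_\omega(t)\in\dd x)=n(t-s)\,U(\dd s,\dd x),\qquad0\le s<t;
\end{equation}
cf.\ \cite{chaumont}. For finite $\omega$ this is the decomposition at the last ladder point. For $\omega=\infty$ it follows for almost all horizons by inverting $\E\,\e^{-pG_\infty(T_q)-z\bar Y(T_q)}=\kappa(q,0)/\kappa(q+p,z)$, and then for all horizons by right-continuity.

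For finite $\omega$, the function $n$ is Lipschitz and $n(s)\ge\e^{-\omega s}$. For $\omega=\infty$ we need two remarks.

First, $n>0$ everywhere unless $Y$ is a subordinator. Indeed, $T_q-G_\infty(T_q)$ has a density proportional to $\e^{-qs}n(s)$ on $(0,\infty)$. It is also infinitely divisible with nonzero L\'evy measure $s^{-1}\e^{-qs}\,\Pb(Y(s)<0)\,\dd s$, and hence unbounded. So $G_\infty(t)=t$ a.s.\ iff $Y$ is a subordinator. For two subordinators Theorem~\ref{Thm1} is trivial, since $M_\infty(t)=Y(t)$, and we discard this case.

Second, if $U$ has an atom at $s=0$, then $n$ is continuous at $t$. In this case $Y$ is negative on $(0,t]$ with positive probability, so by Blumenthal's law it a.s.\ takes negative values immediately. By time reversal, $\Pb(Y(t)=\bar Y(t))=0$. Thus $G_\infty$ is a.s.\ constant near $t$, and the claim follows from \eqref{joint} at $s=0$.

The assumption of Theorem~\ref{Thm1} now becomes
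\begin{equation}\label{UU}
U_2(\dd s,\dd x)=c(s)\,U_1(\dd s,\dd x)\quad\mbox{for }0\le s<t,\qquad c(s):=\frac{n_1(t-s)}{n_2(t-s)}.
\end{equation}
The unknown function $c$ is differentiable almost everywhere and has a limit $c(0+)>0$. It is bounded away from $0$ and $\infty$ on compact subsets of $[0,t)$. If $U_1$ has an atom at $s=0$, then $c(0)=c(0+)$. For finite $\omega$, $c$ is Lipschitz and $c(0)=1$.

To invert \eqref{WH2}, define for $s>0$, $w\in\mathbb C$ and $\re z\ge0$
\[
W_s(w,z):=\e^{sw}\Big(d_0+d_1w+d_2z+\int\big(1-\e^{-rw-zy}1_{\{r\le s\}}\big)\,\Pi(\dd r,\dd y)\Big).
\]
This function is continuous in $(w,z)$ and holomorphic for $\re z>0$. Its Laplace transform in $s$ is $\hat\kappa(q,z)/(q-w)-d_1$. Locally uniformly in $s>0$,
\begin{align}
W_s(w,z)&=\e^{sw}\hat\kappa(w,z)+O(1),\quad\re\hat\kappa(w,z)\ge\hat\kappa(1,0)>0,&&\re w\ge1,\label{W1}\\
|W_s(w,z)|&\le C(\jz+|w|),&&\re w\le1.\label{W2}
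\end{align}
For $z\in\ii\R$ put
\[
V_s(z):=W_s(\psi(z),z),\qquad A_s(z):=d_1+\int_0^sV_r(z)\,\dd r.
\]
A direct computation gives
\begin{equation}\label{VA}
V_s-\psi A_s=d_0+d_2z+\int\big(1-\e^{-zy}1_{\{r\le s\}}\big)\,\Pi(\dd r,\dd y)\in\HH.
\end{equation}
By \eqref{WH2}, the measure $\int\e^{zx}U(\dd s,\dd x)$ equals $V_s(z)\,\dd s-\omega^{-1}\int\e^{-zy}\,\Pi(\dd s,\dd y)$ on $s>0$. So \eqref{UU} and \eqref{Pibound} imply, for almost all $s\in(0,t)$, that
\begin{equation}\label{VV}
V_{2,s}=c(s)V_{1,s}+D_s\quad\mbox{on }\ii\R,\qquad D_s\in\HH.
\end{equation}
Here $D_s=0$ if $\omega=\infty$, and $|D_s|\le\omega(1+c(s))$ on the right half-plane otherwise.

\subsection{Proof of Theorem~\ref{Thm1}}
The behaviour of \eqref{VV} as $s\downarrow0$ provides the continuation.

\begin{Lemma}\label{lem:cont}
We have $\delta\in\HH$. Moreover, $(\alpha\delta+\alpha')\psi_1\in\HH$ for some real $\alpha,\alpha'$, not both zero.
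\end{Lemma}
{\it Proof.}
We first check that, as $s\downarrow0$,
\begin{equation}\label{small}
\frac{A_{i,s}(z)}{A_{i,s}(0)}\to1\ \mbox{ boundedly on }\ii\R,\qquad\frac{A_{2,s}(0)}{A_{1,s}(0)}\to c(0+).
\end{equation}
For $\omega=\infty$, $A_s$ is the transform of the measure $U([0,s],\cdot)$. By the strong Markov property of the ladder process, the fraction of its mass above $\epsilon$ is at most $\Pb(\bar Y(s)>\epsilon)$. This gives the first limit, and \eqref{UU} gives the second. For finite $\omega$, \eqref{Pibound} shows that $|V_s|\le\omega+\omega^2s$ and
\begin{equation}\label{Vsmall}
V_s(z)=\omega+\omega s\,\psi(z)-\Pi(\{r\le s\})+o(s),
\end{equation}
with a remainder bounded by $Cs\jz^2$. This again gives \eqref{small}.

By \eqref{VA} and \eqref{VV},
\begin{equation}\label{AA}
\psi_2A_{2,s}-c(s)\,\psi_1A_{1,s}\in\HH
\end{equation}
for almost all $s<t$. Divide by $A_{1,s}(0)$ and let $s\downarrow0$. This proves $\delta\in\HH$.

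The difference quotients of \eqref{AA} in $s$ lie in $\HH$, and they are polynomially dominated wherever $c$ is differentiable. Hence, for almost all $s<t$,
\[
\psi_2V_{2,s}-c(s)\,\psi_1V_{1,s}-c'(s)\,\psi_1A_{1,s}\in\HH.
\]
Substitute \eqref{VV}, $\psi_2=\psi_1-\delta$ and \eqref{VA}, and drop the terms that lie in $\HH$. What remains is
\begin{equation}\label{second}
\psi_1\big(D_s-(c(s)\delta+c'(s))A_{1,s}\big)\in\HH.
\end{equation}
If $\omega=\infty$, divide by $(c(s)+|c'(s)|)A_{1,s}(0)$ and let $s\downarrow0$ along a suitable sequence. This gives the claim with $|\alpha|+|\alpha'|=1$. If $\omega<\infty$, then $c'$ is bounded and $A_{1,s}(0)/s\to\omega$. By \eqref{Vsmall}, $D_s/(\omega s)=-\delta+b_s+o(1)$ with bounded real numbers $b_s$. Dividing \eqref{second} by $\omega s$, we get the claim with $\alpha=2$.
\hfill$\Box$

\medskip

Suppose now that $\delta$ is not constant. Then $\Delta:=\alpha\delta+\alpha'$ is a nonzero element of $\HH$, and its zeros on $\ii\R$ form a closed null set. Divide the extension of $\Delta\psi_1$ by $\Delta$. This gives a meromorphic function $\Psi_1$ on $\{\re z>0\}$, with continuous boundary values $\psi_1$ off that null set. Put $\Psi_2:=\Psi_1-\delta$. For almost all $s<t$,
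\begin{equation}\label{WW}
W_{2,s}(\Psi_2(z),z)=c(s)\,W_{1,s}(\Psi_1(z),z)+D_s(z)
\end{equation}
on the connected set $\{\re z>0,\ \Delta(z)\ne0\}$. Indeed, both sides are holomorphic there, and by \eqref{VV} they agree on a boundary interval. Fix $s_0<t/3$ for which \eqref{WW} holds. We claim that, for some constant $\lambda$,
\begin{equation}\label{claim}
\Delta\,(\delta-\lambda)\,\e^{s_0\Psi_1}\quad\mbox{is polynomially bounded.}
\end{equation}

Let $K$ be large and $\Omega:=\{\re\Psi_1\ge K,\ \re\Psi_2\ge1\}$. Outside $\Omega$, formulas \eqref{W1}, \eqref{W2} and \eqref{WW} give $|\e^{s_0\Psi_1}|\le C(\jz+|\Psi_2|)$. Since $\Delta\Psi_2\in\HH$, \eqref{claim} holds there for any $\lambda$. The same is true on $\Omega$ if $\re\Psi_1$ is bounded on $\Omega$, so assume that it is not. On $\Omega$, \eqref{W1} and \eqref{WW} give
\[
\frac{\hat\kappa_2(\Psi_2,z)}{\hat\kappa_1(\Psi_1,z)}\,\e^{-s\delta(z)}=c(s)+O(\e^{-s_0\re\Psi_1(z)}),
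\]
uniformly for $s=s_0$ and almost all $s\in[s_0,2s_0]$. Take $z,z'\in\Omega$ with $\re\Psi_1(z')\ge\re\Psi_1(z)$. Forming a double ratio removes both $c$ and the factors $\hat\kappa_i$. By continuity in $s$,
\[
\e^{(s-s_0)(\delta(z')-\delta(z))}=1+O(\e^{-s_0\re\Psi_1(z)})\qquad\mbox{for all }s\in[s_0,2s_0].
\]
As $K$ is large and $s$ runs through an interval starting at $s_0$, this forces
\[
|\delta(z')-\delta(z)|\le C\e^{-s_0\re\Psi_1(z)}.
\]
So $\delta(z')$ has a limit $\lambda$ as $\re\Psi_1(z')\to\infty$ within $\Omega$, and $(\delta-\lambda)\e^{s_0\Psi_1}$ is bounded on $\Omega$. This proves \eqref{claim}.

At a pole of $\Psi_1$, the function in \eqref{claim} would have an essential singularity. So $\Psi_1$ is holomorphic. By \eqref{claim}, the zero-free function $\e^{s_0\Psi_1}$ is a quotient of bounded holomorphic functions. Hence $\re\Psi_1$ is a difference of two positive harmonic functions.

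Map the half-plane onto the unit disc. A holomorphic function with positive real part lies in the Hardy class $H^{1/2}$, and an $H^{1/2}$ function with essentially bounded boundary values is bounded; see \cite[Thms.\ 3.2 and 2.11]{duren}. Thus $\Psi_1/(1+z)^2$ lies in $H^{1/2}$, and since $\psi_1/(1+z)^2$ is bounded on $\ii\R$, it is bounded. It is then the Poisson integral of the continuous function $\psi_1/(1+z)^2$. So $\psi_1\in\HH$, contradicting \eqref{notH}.
\hfill$\Box$

\section{Non-uniqueness via Lindley's recursion}\label{sec:lindley}
In this section we prove Theorem~\ref{Thm3}. The idea is that a change in the downward jumps can be offset by a change in the upward jumps, provided the latter have a heavy enough tail to absorb it.

Let $w(y):=\e^{-\gamma|y|}/(1+y^2)$, so that $w*w\le2\pi w$. Let $\mathcal B$ be the Banach space of real functions $f$ on $\R$ with norm $\|f/w\|_\infty$. Adjoin the unit mass at zero to $\mathcal B$. On the enlarged space, convolution is a bounded bilinear map. The map $\pi_+$ that takes a measure to its image under $y\mapsto y^+$ is bounded and linear.

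Consider a compound Poisson process with L\'evy density $f\in\mathcal B$, and condition on $n$ jumps $X_1,\dots,X_n$ in $[0,t]$. Then
\[
M_\omega(t)=\max\big(\{0\}\cup\{X_1+\dots+X_k:k\in\mathcal K\}\big),
\]
where $\mathcal K$ indexes the levels that are observed. The set $\mathcal K$ is independent of the jump sizes, and its conditional law does not depend on $f$. The maximum is computed by a Lindley recursion running backwards from $\max\mathcal K$: add one jump at a time, and take the positive part on reaching an index in $\mathcal K\cup\{0\}$. On the level of laws, each step is a convolution, possibly followed by $\pi_+$. Hence the law of $M_\omega(t)$ has the form
\[
\e^{-t\int f}\sum_{n=0}^\infty\frac{t^n}{n!}\,\Lambda_n(f,\dots,f),
\]
with $n$-linear maps $\Lambda_n$ of norm at most $C^n$.

Let $\Xi(f)$ be the density of this measure on $(0,\infty)$. The series defines $\Xi$ as a smooth map on all of $\mathcal B$. Its derivative at $0$ is $f\mapsto tp\,f1_{(0,\infty)}$, where $p>0$ is the probability that a single jump is observed. By the inverse function theorem,
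\[
f\mapsto f1_{(-\infty,0)}+\Xi(f)
\]
is a diffeomorphism between two neighbourhoods of $0$ in $\mathcal B$.

For small $\epsilon>0$, the function $f_0:=\epsilon w$ lies in the first neighbourhood, and it is an interior point of the positive cone. So every function on $(-\infty,0)$ that is close enough to $f_0$ in the norm of $\mathcal B$ extends to a positive $f\in\mathcal B$ with $\Xi(f)=\Xi(f_0)$. The laws of $M_\omega(t)$ under $f$ and $f_0$ agree on $(0,\infty)$, and hence everywhere. Finally, $\int\e^{\gamma|y|}f(y)\,\dd y<\infty$, which gives the moment condition.
\hfill$\Box$

\begin{Remark}\rm
By Theorem~\ref{Thm1}, the processes just constructed have pairwise different laws of $(M_\omega(t),G_\omega(t))$. So the second coordinate of \eqref{decomp}, added in \cite{bkm}, carries information that is not in the first.\hfill$\Diamond$
\end{Remark}

\section{Concluding remarks}\label{sec:concl}
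We close with an interpretation and with some questions that we have not settled.
\begin{itemize}
\item[$\circ$] The {\it workload} at time $t$ of an initially empty queue with net input $Y$ is distributed as $\bar Y(t)$. Under the assumptions of Theorem~\ref{Thm2}, one transient workload distribution therefore identifies the input. The stationary distribution does not, as the spectrally negative case shows.
\item[$\circ$] Theorem~\ref{Thm3} shows that the moment condition of Theorem~\ref{Thm2} cannot be weakened to any fixed order. It does not decide whether a {\it given heavy-tailed process}, such as a two-sided stable process, is determined by the law of $\bar Y(t)$. We also do not know whether the maxima at finitely many horizons always suffice.
\item[$\circ$] We have taken $\omega$ as known, and we have relied on factorizations that are specific to Poisson epochs. It is natural to ask about an unknown rate, and about {\it renewal inspections}.
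\item[$\circ$] Our results concern uniqueness only. A statistical procedure would need {\it stability estimates}, which the present proofs do not provide.
\end{itemize}

\end{document}
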